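\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{\itshape\bfseries Theorem}[section]
\newtheorem{prop}[theo]{\itshape\bfseries Proposition}
\newtheorem{lem}[theo]{\itshape\bfseries Lemma}
\newtheorem{cor}[theo]{\itshape\bfseries Corollary}
\newtheorem{defin}[theo]{\itshape\bfseries Definition}
\newtheorem{remark}[theo]{\itshape\bfseries Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\lf}{{\mathfrak l}}
\newcommand{\vf}{{\mathfrak v}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\dl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sm}{{\sf S}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
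\newcommand{\bems}{\hfill$\lozenge$}

\begin{document}

\title{Non-linear gauge fields on Poisson manifolds\\
and the rigidity of Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a critical Lagrangian submanifold of a symplectic leaf, a Hamiltonian system on a Poisson manifold is approximated by the motion of a particle in a Yang-Mills field. O.~Maspfuhl, who introduced this Sternberg-Weinstein approximation, asked whether a Poisson structure supports a gauge theory before it is linearized.

We treat this question for gauge fields with values in the Poisson algebra of a compact Poisson manifold $N$, in every space-time dimension $\geq3$. For closed analytic $N$, their Yang-Mills equations have unique causal local solutions in the Gevrey class $2$. This is sharp: unless the bracket vanishes, there are arbitrarily small data, lying in every Gevrey class $s>2$, which have no causal smooth solution for any positive time. The $SU(\infty)$ Yang-Mills theory is a special case. We then show that solvability for all smooth data forces ordinary gauge theory. If $N$ is closed, connected and symplectic, a transitive gauge algebra of Hamiltonians has this property if and only if it is finite-dimensional, and $N$ is then a coadjoint orbit of a compact group. Finite-dimensionality is likewise forced on every compact leaf of a unimodular Poisson manifold. Near a zero with compact semi-simple isotropy, the only extensions of the linear theory with this property are families of linear theories parametrized by the Casimir functions.
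\end{abstract}

\tableofcontents

\section*{\itshape\bfseries Introduction}
\addcontentsline{toc}{section}{\itshape Introduction}

In this work we show that causality singles out ordinary Yang-Mills theory among the gauge theories whose potentials take values in a Poisson algebra. According to Sternberg and Weinstein (\cite{Sternberg,Weinstein}), the charge of a particle obeying Wong's equations (\cite{Wong}) moves in the dual of a finite-dimensional Lie algebra. Maspfuhl \cite{Maspfuhl} obtained this system as the linear approximation of a Hamiltonian system on a general Poisson manifold. He asked whether classical gauge theories can also be built on non-linear Poisson structures.

At the level of formulas, they can. If the charge moves in an arbitrary Poisson manifold $N$, it couples to a potential with values in $C^\infty(N)$. Such fields were derived by Stern and Yakushin \cite{SY} from Feynman's argument for the Lorentz force, and they occur in Vorobjev's description of a Poisson structure near a leaf (\cite{Voro}, see also \cite{ARV}). Their Yang-Mills equations are the usual ones, with the Poisson bracket in place of the commutator. For a surface $N$, this is the $SU(\infty)$ theory of Floratos, Iliopoulos and Tiktopoulos \cite{FIT}. What has to be decided is whether these equations have solutions for given Cauchy data.

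We find that this depends on the regularity of the data, and that the threshold is the Gevrey class $2$ (theorems \ref{exist} and \ref{sharp}). One may try to rescue the smooth theory by admitting only a subalgebra $\g\subset C^\infty(N)$. Our main result, theorem \ref{main}, shows where this leads. Let $N$ be compact and unimodular, let $\g$ contain local coordinates at every point, and suppose that all smooth data have causal local solutions. Then every leaf of $N$ has a compact leaf in its closure. Every compact leaf is a coadjoint orbit of a compact group, and on it the theory is an ordinary Yang-Mills theory. This gives a complete classification when $N$ is symplectic (corollary \ref{sympl}). It also determines the largest possible extension of the Sternberg-Weinstein approximation for a compact semi-simple structure group (theorem \ref{ball}).

In section 1, we define the gauge fields and their Cauchy problem. Section 2 studies perturbations of a uniform magnetic field. Nielsen and Olesen \cite{NO} found that a linear mode of charge $\la$ grows like $e^{t\sqrt\la}$ in such a field. We show that the non-linear terms cannot cancel this growth, so that solvability bounds the amount of high charge in an element of $\g$. In section 3, this bound is converted into a dynamical property: the Hamiltonians in $\g$ have no exponentially unstable equilibria on the leaves. Finite-dimensionality follows by a geometric argument. Section 4 contains the Gevrey theory.

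We know of no earlier results on this Cauchy problem in space dimension $\geq2$. Its reduction to space dimension $0$, for a surface $N$, is the membrane in the light cone gauge, which is well-posed for non-degenerate data by \cite{AAR}. For compact Lie groups in space dimension $3$, solutions even exist globally (\cite{EM}). The known instability theorems for non-linear systems in \cite{Metivier,LNT} concern characteristics which are or become non-real, whereas ours are always real. Solvability in Gevrey classes is the expected behaviour for such weakly hyperbolic systems (\cite{Bronshtein,CNR}); we give a direct proof at the critical index. There is also a different approach to non-linear gauge theory, which has finitely many fields, among them a map to $N$. It leads to the Poisson sigma model (\cite{Ikeda,SS}) mentioned in \cite{Maspfuhl} and to Strobl's algebroid Yang-Mills theories (\cite{Strobl}). These are not considered here.

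\subsection*{\itshape\bfseries General Notation}

Space-time is the Minkowski space $\R\times\R^d$, $d\geq2$, with coordinates $(t,x)$. We write $B(x,r)$ for the open ball and $B_r=B(0,r)$. Unless otherwise stated, $(N,\pi)$ is a compact Poisson manifold. It may have a boundary, to which all Hamiltonian vector fields are then assumed to be tangent. For $f\in C^\infty(N)$, we regard $\ad_f=\{f,\cdot\}$ as a vector field and denote its flow by $\phi^f_s$. We call $N$ {\it unimodular} if these flows all preserve one smooth positive density.

The $C^k$-norm is denoted by $\|\cdot\|_k$ and the $L^2$-norm by $\|\cdot\|$. On a compact $n$-dimensional manifold with corners, we have the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_j\leq C\|u\|^{\theta}\|u\|_k^{1-\theta},\qquad
\theta=\frac{k-j}{k+n/2},\quad 0\leq j<k.
\end{equation}
The letter $C$ stands for constants which may change from line to line. A function on a real analytic manifold is of {\it Gevrey class} $G^s$ if $|\dl^\alpha u|\leq C^{|\alpha|+1}(|\alpha|!)^s$ on each compact subset of a chart.

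\section{Gauge fields with values in a Poisson algebra}

\subsection{Gauge algebras and minimal coupling}

\begin{defin}
\begin{rm}
A {\it gauge algebra} on $N$ is a closed linear subspace $\g\subset C^\infty(N)$ such that $g\circ\phi^f_s\in\g$ for all $f,g\in\g$ and $s\in\R$. It is called {\it ample} if the differentials of its elements span $T_y^*N$ at every $y\in N$.
\end{rm}
\end{defin}

The invariance condition says that constant gauge transformations act on $\g$. Differentiating it shows that $\g$ is a Lie subalgebra. On a connected symplectic manifold, ample means transitive. The largest gauge algebra is $C^\infty(N)$. Ordinary gauge theory corresponds to $\g=\kk$, where $\kk$ is a compact Lie algebra and $N$ is a coadjoint orbit or an invariant ball in $\kk^*$.

A {\it gauge field} is a 1-form $A=A_\mu dx^\mu$ whose components are smooth functions of $(t,x,y)$, $y\in N$, with $A_\mu(t,x,\cdot)\in\g$. We set
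\[
D_\mu=\dl_\mu+\{A_\mu,\cdot\},\qquad
F_{\mu\nu}=\dl_\mu A_\nu-\dl_\nu A_\mu+\{A_\mu,A_\nu\}.
\]
On the Poisson manifold $T^*\R^{1+d}\times N$, the momenta $P_\mu=p_\mu-A_\mu$ satisfy $\{P_\mu,P_\nu\}=F_{\mu\nu}$. The Hamiltonian $H_A=\frac12P^\mu P_\mu$ gives the non-linear Wong equations. The field equations are
\begin{equation}\label{YM}
D^\mu F_{\mu\nu}=0.
\end{equation}
If $N$ is unimodular, the $L^2$ scalar product on $\g$ is invariant. Then (\ref{YM}) comes from the usual action, and the energy is positive.

\begin{remark}
\begin{rm}
Let $y_0$ be a zero of $\pi$ and suppose that $A$ vanishes at $y_0$. Then $dH_A$ vanishes on the zero section of the leaf $T^*\R^{1+d}\times\{y_0\}$. The Wong system associated to $H_A$ in \cite{Maspfuhl} is that of the potential $d_{y_0}A$, which has values in the transverse Lie algebra $T^*_{y_0}N$. Since $g\mapsto d_{y_0}g$ is a Lie algebra homomorphism, the Sternberg-Weinstein approximation takes solutions of (\ref{YM}) to ordinary Yang-Mills fields. \bems
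\end{rm}
\end{remark}

\subsection{The Cauchy problem}

We work in the temporal gauge $A_0=0$. With $E_k=\dl_tA_k$ and $1\leq j,k\leq d$, equation (\ref{YM}) becomes
\begin{equation}\label{temp}
\dl_t^2A_k=\sum_jD_jF_{jk},\qquad \sum_kD_kE_k=0.
\end{equation}
{\it Cauchy data} are pairs $(A,E)|_{t=0}$ which satisfy the second equation, the Gauss law. Any pair with $E=0$ does so.

\begin{lem}\label{first}
For given Cauchy data, (\ref{temp}) is equivalent to a system
\begin{equation}\label{sys}
\dl_tA=E,\qquad \dl_tU=\sum_jM_j\bigl(\dl_jU+\{A_j,U\}\bigr)
\end{equation}
for $A$ and $U=(E_k,F_{jk})_{j<k}$, where $F|_{t=0}$ is the curvature of $A|_{t=0}$. The $M_j$ are constant symmetric matrices, and $\sum\xi_jM_j$ has norm at most $|\xi|$.
\end{lem}

\pf The equations for $U$ are $\dl_tE_k=\sum_jD_jF_{jk}$ and $\dl_tF_{jk}=D_jE_k-D_kE_j$. Their matrices are those of Maxwell's equations. The curvature of $A$ has the same time derivative as $F$, so the two remain equal. The Gauss law is preserved because
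\[
\dl_t\sum_kD_kE_k=\sum_k\{E_k,E_k\}+\frac12\sum_{j,k}\{F_{kj},F_{jk}\}=0.
\]
\qed

\begin{defin}\label{wp}
\begin{rm}
A {\it solution} is a gauge field satisfying (\ref{temp}) on $[0,T]\times\R^d$ for some $T>0$. It is {\it static} if it is independent of $t$. It is {\it causal} if, whenever its Cauchy data agree on a ball $B(x_0,r)$ with those of a static solution, it agrees with that solution on the cone $|x-x_0|<r-t$. A gauge algebra is {\it well-posed} if all its compactly supported Cauchy data have a causal solution.
\end{rm}
\end{defin}

This is much less than Hadamard's requirement. We ask neither for continuous dependence nor for a uniform time of existence. If solutions are determined by their data in the past light cone, as they should be in a relativistic theory, then every solution is causal.

\begin{prop}\label{finite}
Every finite-dimensional gauge algebra is well-posed. Its solutions are unique in light cones and depend smoothly on parameters in the data.
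\end{prop}

\pf In this case (\ref{sys}) is a semilinear symmetric hyperbolic system in $(t,x)$ with speed of propagation at most $1$, and the classical theory applies (\cite{Taylor}, chapter 16). \qed

\begin{remark}
\begin{rm}
For $d=1$, the evolution equation is $\dl_t^2A_1=0$ and every gauge algebra is well-posed. This is the reason for assuming $d\geq2$. \bems
\end{rm}
\end{remark}

\section{Perturbations of a uniform magnetic field}

Every $f\in\g$ defines a static solution
\[
A^f=\tfrac12f\,(x_1dx_2-x_2dx_1).
\]
Its curvature $\bar F$ has the components $\bar F_{12}=-\bar F_{21}=f$, all others being zero. In the next two subsections we fix $f$, and we assume that its flow preserves a smooth positive density on $N$, which we use to define $L^2$-norms. By Stone's theorem, $\ad_f=iS$ on smooth functions, where $S$ is self-adjoint on $L^2(N;\C)$. The covariant derivatives of $A^f$ are
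\[
\bar D_1=\dl_1-\tfrac i2x_2S,\qquad \bar D_2=\dl_2+\tfrac i2x_1S,\qquad
\bar D_j=\dl_j\quad(j\geq3).
\]

\subsection{Confined perturbations}

Put $n=d+\dim N$ and $q=2n+8$.

\begin{defin}
\begin{rm}
A smooth function $w=(w_1,\dots,w_d)$ on $[0,r]\times\R^d\times N$ is an {\it $(r,M)$-confined perturbation} of $A^f$ if $A^f+w$ satisfies (\ref{temp}) and
\[
\dl_tw|_{t=0}=0,\qquad w=0\ \text{ for }|x|\geq2r,\qquad \|w\|_q\leq M.
\]
\end{rm}
\end{defin}

Constants may now depend on $f$, $r$ and $M$, but not on $w$. We write $w(t)$ for the function on $\R^d\times N$ at time $t$, and a prime for $\dl_t$.

\begin{lem}\label{quad}
A confined perturbation satisfies $w''+Lw=Q$, where $L$ is the symmetric operator
\[
(Lw)_k=-\sum_j\bar D_jG_{jk}+\sum_j\{\bar F_{jk},w_j\},\qquad
G_{jk}=\bar D_jw_k-\bar D_kw_j,
\]
and $\|Q(t)\|\leq C\|w(t)\|^{3/2}$.
\end{lem}

\pf The curvature of $A^f+w$ is $\bar F_{jk}+G_{jk}+\{w_j,w_k\}$. Hence the equation holds with
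\[
Q_k=\sum_j\Bigl(\bar D_j\{w_j,w_k\}+\bigl\{w_j,G_{jk}+\{w_j,w_k\}\bigr\}\Bigr).
\]
The operators $\bar D_j$ and $\ad_f$ are skew-symmetric on smooth compactly supported functions, and $\bar F_{jk}=-\bar F_{kj}$. Thus $L$ is symmetric. Each term of $Q$ is at least quadratic in the 2-jet of $w$, so $\|Q(t)\|\leq C\|w(t)\|_2^2$. Finally $(q-2)/(q+n/2)\geq3/4$, so (\ref{GN}) gives $\|w(t)\|_2\leq C\|w(t)\|^{3/4}$. \qed

In general $L$ is not bounded below, and there is no energy estimate. We replace it by a Carleman inequality, which is proved by the commutator method of Tr\`eves \cite{Treves} and uses only the symmetry of $L$.

\begin{lem}\label{carl}
Let $\psi(t)$ be a real polynomial with constant second derivative $\tau>0$. Let $u$ be smooth with compact support in $[0,r]\times\R^d\times N$, and suppose that $u=u'=0$ at $t=0$ and $t=r$. Then
\[
8\tau^2\int_0^re^{2\psi}\|u\|^2dt\leq\int_0^re^{2\psi}\|u''+Lu\|^2dt.
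\]
\end{lem}

\pf By approximation with cut-off functions of $t$, we may assume that $u$ vanishes near both ends. Put $v=e^\psi u$ and $b=\dl_t-\psi'$. Then $e^\psi(u''+Lu)=(b^2+L)v$. The formal adjoint $b^*=-\dl_t-\psi'$ satisfies $b^*b-bb^*=2\tau$, and therefore
\[
b^{*2}b^2-b^2b^{*2}=8\tau bb^*+8\tau^2.
\]
We use the $L^2$ scalar product in all variables, including $t$. Since $L$ is symmetric and commutes with $b^*$, we have $\langle b^2v,Lv\rangle=\langle b^{*2}v,Lv\rangle$. Consequently,
\[
\|(b^2+L)v\|^2=\|(b^{*2}+L)v\|^2+8\tau\|b^*v\|^2+8\tau^2\|v\|^2.
\]
\qed

\begin{lem}\label{holder}
If $w$ is $(r,M)$-confined and $\|w(0)\|_2\leq\delta$, where $\delta>0$, then
\[
\int_0^{r/12}\|Q(t)\|\,dt\leq C\delta^{9/8}.
\]
\end{lem}

\pf Let $\zeta(t)$ be a cut-off function which equals $1$ on $[0,r/2]$ and vanishes near $r$. The function $u=\zeta\,(w-w(0))$ satisfies the hypotheses of lemma \ref{carl}, and
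\[
u''+Lu=\zeta\,(Q-Lw(0))+2\zeta'w'+\zeta''(w-w(0)).
\]
Since $\|Q\|\leq C\|w\|$, the first term has norm at most $C(\|u\|+\delta)$. The other two are bounded and vanish for $t\leq r/2$. Take $\psi=\sigma(1-t/r)^2$. For $\sigma$ larger than a fixed $\sigma_0$, the term $C\|u\|$ is absorbed by the left side of lemma \ref{carl}, and we get
\[
\Bigl(\int_0^re^{2\psi}\|u\|^2dt\Bigr)^{1/2}\leq C\bigl(\delta e^\sigma+e^{\sigma/4}\bigr).
\]
The lemma is trivial for $\delta$ bounded away from $0$. We may therefore define $\sigma\geq\sigma_0$ by $e^{3\sigma/4}=1/\delta$. As $\psi\geq5\sigma/6$ on $[0,r/12]$, this gives
\[
\Bigl(\int_0^{r/12}\|w\|^2dt\Bigr)^{1/2}\leq C\delta e^{\sigma/6}
=C\delta^{7/9}\leq C\delta^{3/4}.
\]
Lemma \ref{quad} and H\"older's inequality complete the proof. \qed

\subsection{The unstable modes}

Let $P_\la$ be the spectral projection of $S$ for the interval $[\la,2\la]$. Fix a function $\beta\geq0$ of class $G^2$ with compact support in $B_r$ and $\beta(0)>0$. Put $c=r/24$.

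\begin{prop}\label{key}
There is a constant $C$ with the following property. Let $\la\geq1$ and $g\in C^\infty(N)$ with $\|g\|_2\leq1$. If $e^{-c\sqrt\la}\beta g\,dx_1$ is the initial value of an $(r,M)$-confined perturbation of $A^f$, then
\[
\|P_\la g\|\leq Ce^{-c\sqrt\la/10}.
\]
\end{prop}

\pf We project onto the modes of Nielsen and Olesen. The operators
\[
\Psi(x)=e^{-(x_1^2+x_2^2)S/4}P_\la
\]
on $L^2(N;\C)$ have norm at most $1$ and depend smoothly on $x$. For smooth $v=(v_1,\dots,v_d)$ supported in $\bar B_{2r}\times N$, put
\[
\Pi v=\int_{\R^d}\Psi(x)\,(v_1+iv_2)(x)\,dx.
\]
Then $\|\Pi v\|\leq C\|v\|$. For a scalar function $u$ with such a support, integration by parts gives
\[
\int\Psi\bar D_1u\,dx=\frac S2\int(x_1-ix_2)\Psi u\,dx,\qquad
\int\Psi\bar D_2u\,dx=\frac{iS}2\int(x_1-ix_2)\Psi u\,dx,
\]
and $\int\Psi\,\dl_ju\,dx=0$ for $j\geq3$. On the other hand,
\[
(Lw)_1+i(Lw)_2=(\bar D_2-i\bar D_1)G_{12}-\sum_{j\geq3}\dl_j(G_{j1}+iG_{j2})-S(w_1+iw_2).
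\]
It follows that $\Pi Lw=-S\,\Pi w$.

Let $w$ be the given perturbation and $p=\Pi w$. Then $p''-Sp=\Pi Q$ and $p'(0)=0$. On the range of $P_\la$, the operator $\Gamma=S^{1/2}$ is bounded and $\Gamma\geq\sqrt\la\geq1$. Integrating the derivative of $e^{-t\Gamma}(p+\Gamma^{-1}p')$ from $0$ to $2c=r/12$, we find
\[
p(0)=e^{-2c\Gamma}(p+\Gamma^{-1}p')(2c)-\int_0^{2c}e^{-t\Gamma}\Gamma^{-1}\Pi Q\,dt.
\]
With $\delta=e^{-c\sqrt\la}$, lemma \ref{holder} gives $\|p(0)\|\leq C(\delta^2+\delta^{9/8})$. But
\[
p(0)=\delta\,\omega(S)P_\la g,\qquad\text{where}\quad
\omega(s)=\int\beta(x)e^{-s(x_1^2+x_2^2)/4}dx,
\]
and $\omega\geq1/(C\la)$ on $[\la,2\la]$. Thus $\|P_\la g\|\leq C\la\delta^{1/8}\leq C\delta^{1/10}$. \qed

\subsection{From existence to uniform bounds}

Definition \ref{wp} contains no estimates. We obtain them by placing infinitely many perturbations in disjoint balls, a device familiar from \cite{BL}. It will be needed for two spaces $\FF$ of 1-forms on $\R^d$ supported in $\bar B_{13}$. Each is complete for an increasing sequence of norms $|\cdot|_m$, $m\geq1$.
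\begin{itemize}
\item[(a)] Here $\g$ is any gauge algebra, $\FF$ consists of the smooth $\g$-valued forms, and $|a|_m=\|a\|_m$. The function $f$ may be any element of $\g$.
\item[(b)] Here $\g=C^\infty(N)$, and we fix a compact set $Y$ in an interior chart of $N$. The space $\FF$ consists of the forms supported in $\bar B_{13}\times Y$ for which all the norms
\[
|a|_m=\sup_\alpha\,(|\alpha|!)^{-2-1/m}\sup|\dl^\alpha_{x,y}a|
\]
are finite. The function $f$ is of class $G^2$ and supported in $Y$.
\end{itemize}
In case (b), $\FF$ contains all $G^2$ forms with the given support, and its elements lie in $G^s$ for every $s>2$.

\begin{lem}\label{cond}
Suppose that the data $(a,0)$ have a causal solution for every $a$ in a neighborhood of $0$ in $\FF$. Then for each $f$ as above, there are $\eps,r,\eta,M>0$ and $m\geq2$ such that every $a\in\FF$ supported in $B_r$ with $|a|_m\leq\eta$ is the initial value of an $(r,M)$-confined perturbation of $A^{\eps f}$.
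\end{lem}

\pf Put $r_m=2^{-m}$ and $x^{(m)}=(20r_m,0,\dots,0)$. The balls $B(x^{(m)},6r_m)$ are disjoint and lie in $B_{13}$. Let $\chi_m$ be of class $G^2$, supported in $B_{6r_m}$ and equal to $1$ on $B_{5r_m}$. Choose $0<\eps_m\leq1$ with $|\chi_mA^{\eps_mf}|_m\leq2^{-m}$.

Suppose that the conclusion fails. Then for each $m\geq2$ there is an $a_m\in\FF$, supported in $B_{r_m}$ and with $|a_m|_m\leq2^{-m}$, which is not the initial value of an $(r_m,m)$-confined perturbation of $A^{\eps_mf}$. The series
\[
a(x)=\sum_{m\geq m_0}\bigl(\chi_mA^{\eps_mf}+a_m\bigr)(x-x^{(m)})
\]
converges in $\FF$, and $|a|_{m_0}\leq2^{2-m_0}$. So for large $m_0$, the data $(a,0)$ have a causal solution $A$ on some interval $[0,T]$. For $m\geq m_0$ with $r_m\leq T$, put
\[
w^{(m)}(t,x)=A(t,x+x^{(m)})-A^{\eps_mf}(x),\qquad 0\leq t\leq r_m,\quad|x|<4r_m.
\]
Its Cauchy data vanish for $r_m<|x|<5r_m$, if we use the same formula there. Translates of $A^{\eps_mf}$ are static solutions, so causality gives $w^{(m)}=0$ for $2r_m<|x|<4r_m$. Extend $w^{(m)}$ by zero. Since $A$ is smooth, the norms $\|w^{(m)}\|_q$ are bounded independently of $m$. For large $m$, therefore, $w^{(m)}$ is $(r_m,m)$-confined and has the initial value $a_m$. This is a contradiction. \qed

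\section{Rigidity of well-posed gauge algebras}

Throughout this section, $N$ is compact and unimodular.

\subsection{Absence of unstable equilibria}

The point of the next proposition is that $m$ does not depend on $k$ or $\vartheta$.

\begin{prop}\label{bern}
Let $\g$ be well-posed and $f\in\g$. There is an $m$ such that for all $k\geq1$, $0<\vartheta<1$ and $g\in\g$,
\begin{eqnarray}
\|\ad_f^kg\|&\leq&C_k\|g\|_m,\label{b1}\\
\|\{f,g\}\|_0&\leq&C_\vartheta\|g\|_0^{1-\vartheta}\|g\|_m^\vartheta.\label{b2}
\end{eqnarray}
\end{prop}

\pf Apply lemma \ref{cond} in case (a), and replace $f$ by $\eps f$. There is a $\la_0\geq1$ such that $\|e^{-c\sqrt\la}\beta g\|_m\leq\eta$ whenever $\la\geq\la_0$ and $\|g\|_m\leq1$. Proposition \ref{key} then gives
\[
\|P_\la g\|\leq Ce^{-c\sqrt\la/10}\|g\|_m\qquad\forall g\in\g,\ \la\geq\la_0.
\]
Since $g$ is real, the same estimate holds for the spectral interval $[-2\la,-\la]$. Summation over dyadic intervals proves (\ref{b1}).

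Fix $k$, and choose $\varrho\in C_c^\infty(-1,1)$ with $\int\varrho\,ds=1$ and $\int s^j\varrho\,ds=0$ for $0<j<k$. For $\la\geq1$, put
\[
g_\la=\int\varrho(s)\,g\circ\phi^f_{s/\la}\,ds,\qquad u=\ad_f(g-g_\la).
\]
Integration by parts gives $\|\ad_fg_\la\|_0\leq C\la\|g\|_0$. Taylor's formula for the unitary group $e^{isS}$ and (\ref{b1}) give
\[
\|u\|\leq C\la^{-k}\|\ad_f^{k+1}g\|\leq C\la^{-k}\|g\|_m.
\]
Moreover $\|u\|_1\leq C\|g\|_2$, because only times $|s/\la|\leq1$ occur. Applying (\ref{GN}) to $u$, with $\theta=2/(2+\dim N)$, we obtain
\[
\|\{f,g\}\|_0\leq C\bigl(\la\|g\|_0+\la^{-k\theta}\|g\|_m\bigr).
\]
The choice $\la^{1+k\theta}=\|g\|_m/\|g\|_0$ yields (\ref{b2}) for $\vartheta\geq1/(1+k\theta)$, and $k$ is arbitrary. \qed

\begin{cor}\label{imag}
Let $\g$ be ample and well-posed, and let $O$ be a symplectic leaf. If $h\in\g$ and $\ad_h$ vanishes at $y\in O$, then its linearization $B$ on $T_yO$ has purely imaginary eigenvalues.
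\end{cor}

\pf Let $f,g\in\g$ and $g_s=g\circ\phi^h_s\in\g$. We have $\|g_s\|_0=\|g\|_0$. Since $N$ is compact, $\|g_s\|_m\leq Ce^{b|s|}$ for some $b$. Thus (\ref{b2}) gives
\[
\bigl|dg_y\bigl(e^{sB}\ad_f(y)\bigr)\bigr|=|\{f,g_s\}(y)|\leq C_\vartheta e^{\vartheta b|s|}
\]
for every $\vartheta>0$. By ampleness, the vectors $\ad_f(y)$ span $T_yO$ and the covectors $dg_y$ span its dual. Hence $e^{sB}$ grows subexponentially as $s\to\pm\infty$. \qed

\subsection{The compact leaves}

Let $\g$ be ample and well-posed, $O$ a leaf with symplectic form $\omega_O$, and $\h=\g|_O$ the Lie algebra of restricted functions. The group generated by the flows of $\g$ preserves $\h$. It acts transitively on $O$, because its orbits there are open.

\begin{lem}\label{findim}
If some element of $\h$ has a non-degenerate maximum on $O$, then $\h$ is finite-dimensional.
\end{lem}

\pf Let $y$ be the maximum and $V=T_yO$. Let $\vf$ be the Lie algebra of the vector fields $\ad_h$ on $O$, $h\in\h$. It is the quotient of $\h$ by the constants which $\h$ contains. The linearizations of the fields in $\vf$ which vanish at $y$ form a Lie algebra $\lf\subset\mathfrak{sp}(V)$.

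We first show that $\lf$ preserves a scalar product. By hypothesis, it contains an element $B_0$ for which $\omega_O(B_0v,v)$ is a definite quadratic form. If $W\subset V$ is $\lf$-invariant, so is its symplectic orthogonal $W^\bot$. The form $\omega_O(B_0v,v)$ vanishes on $W\cap W^\bot$, so that $V=W\oplus W^\bot$. Hence $V$ is completely reducible. Therefore $\lf$ is reductive, and its center consists of semi-simple endomorphisms (\cite{Bourbaki}, \S6.5). By corollary \ref{imag}, all elements of $\lf$ have imaginary eigenvalues. Thus the center generates a relatively compact group. The semi-simple part contains no copy of $\mathfrak{sl}(2,\R)$, so it is compact. Averaging now gives an invariant scalar product $\langle\cdot,\cdot\rangle$ on $V$.

The rest is the classical argument for Killing fields (\cite{Kobayashi}, chapter I). Let $\xi\in\vf$ have vanishing 1-jet at $y$. Its second derivative at $y$ is a symmetric bilinear map $\Theta:V\times V\to V$. If $\xi'\in\vf$ has the value $v$ at $y$, then $\Theta(v,\cdot)$ is the linearization of $[\xi',\xi]$, and so belongs to $\lf$. The form $\langle\Theta(u,v),z\rangle$ is thus symmetric in $(u,v)$ and skew-symmetric in $(v,z)$, which forces $\Theta=0$.

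By transitivity, the same holds at every point of $O$: a field in $\vf$ with vanishing 1-jet has vanishing 2-jet. Also, the space of 1-jets of $\vf$ has the same dimension $p$ at all points. On a small connected chart, choose $\xi_1,\dots,\xi_p\in\vf$ whose 1-jets form a basis of this space at each point. For $\xi\in\vf$, there are smooth functions $u_a$ with
\[
j^1\xi=\sum_au_a\,j^1\xi_a.
\]
For each point $z$ of the chart, the field $\xi-\sum u_a(z)\xi_a$ has vanishing 2-jet at $z$. Differentiating the last identity therefore gives $\sum du_a\otimes j^1\xi_a=0$, so the $u_a$ are constant. It follows that the zero set of $j^1\xi$ is open and closed. Hence $\dim\vf=p$. \qed

\begin{lem}\label{orbit}
If $\h$ is finite-dimensional, then it is a compact Lie algebra, and the evaluation map $O\to\h^*$ is a symplectomorphism onto a coadjoint orbit.
\end{lem}

\pf The automorphisms $e^{\ad_h}$ of $\h$ are given by composition with flows. They preserve the supremum norm, which is finite since $N$ is compact. So they preserve a scalar product, and $\h$ is compact. Its coadjoint orbits are compact and simply connected (\cite{Besse}, chapter 8). The evaluation map is a Poisson map, and it is an immersion by ampleness. The complete vector fields $\ad_h$ integrate to a transitive action of a Lie group on $O$ (\cite{Palais}), for which the map is equivariant. It is therefore a covering of a coadjoint orbit, and thus a diffeomorphism onto it. \qed

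\begin{theo}\label{main}
Let $N$ be a compact unimodular Poisson manifold which carries an ample well-posed gauge algebra $\g$.
\begin{itemize}
\item[(i)] For every compact leaf $O$, the algebra $\g|_O$ is a finite-dimensional compact Lie algebra, and $O$ is one of its coadjoint orbits. On $O$, the gauge fields and their equations are those of ordinary Yang-Mills theory, and $H_A$ defines a Wong system.
\item[(ii)] The closure of every leaf contains a compact leaf.
\item[(iii)] If $N$ has no boundary and $\pi$ has constant rank, then all leaves are compact.
\end{itemize}
\end{theo}

\pf By ampleness and compactness, there is an immersion $\mathbf f=(f_1,\dots,f_p):N\to\R^p$ with components in $\g$. Let $O$ be any leaf, and let $y$ be a point where $|\mathbf f|$ attains its maximum on $\bar O$. The set $\bar O$ is invariant under Hamiltonian flows, so it contains the leaf $O'$ through $y$. Put $h=\sum f_a(y)f_a\in\g$. The inequality $|\mathbf f|\leq|\mathbf f(y)|$ can be written as
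\[
h\leq h(y)-\tfrac12|\mathbf f-\mathbf f(y)|^2\qquad\text{on }O'.
\]
Thus $h|_{O'}$ has a non-degenerate maximum, and lemmas \ref{findim} and \ref{orbit} apply to $O'$. This proves (ii). If $O$ is compact, then $O'=O$, which proves (i). In case (iii), Reeb's local stability theorem shows that the compact simply connected leaf $O'$ has a neighborhood which is a union of compact leaves. The leaf $O$ meets this neighborhood, so it is compact. \qed

Together with proposition \ref{finite}, this gives the following classification.

\begin{cor}\label{sympl}
An ample gauge algebra on a closed connected symplectic manifold $N$ is well-posed if and only if it is finite-dimensional. Such an algebra exists if and only if $N$ is a coadjoint orbit of a compact Lie group.
\end{cor}

\subsection{Extensions of the Sternberg-Weinstein approximation}

Let $\kk$ be a compact semi-simple Lie algebra, $K$ its adjoint group, and $N$ a closed ball about $0$ in $\kk^*$ for an invariant scalar product. By Conn's theorem \cite{Conn}, every zero of a Poisson structure with transverse Lie algebra $\kk$ has a neighborhood of this form. Let $(y_a)$ be orthonormal linear coordinates adapted to the simple ideals of $\kk$. A gauge algebra containing $\kk$ allows potentials $\sum A^a_\mu y_a$ to have corrections which are non-linear in the charge. The simplest corrections have values in
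\[
\hat\kk=\Bigl\{c_0+\sum_ac_ay_a\ \Big|\ c_0,c_a\in C^\infty(N)^K\Bigr\}.
\]
Since the coefficients are Casimir functions, a $\hat\kk$-valued field is a family of ordinary fields for $\R\oplus\kk$, one for each coadjoint orbit. These fields do not interact.

\begin{theo}\label{ball}
The space $\hat\kk$ is a well-posed gauge algebra. Every well-posed gauge algebra on $N$ which contains $\kk$ is contained in $\hat\kk$.
\end{theo}

\pf We first show that $\hat\kk$ contains every $g\in C^\infty(N)$ which agrees with an affine function on each regular orbit. On such an orbit, the functions $1,y_a$ are linearly independent. So $g=c_0+\sum c_ay_a$ on the regular set, with unique $K$-invariant coefficients. The coefficient $c_0$ is the $K$-average of $g$, which is smooth on $N$. Fix $a$, and let $b$ run over the indices of the same simple ideal, of dimension $e$. With $k_{ab}$ the matrix entries of $k\in K$, put
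\[
v_b(y)=e\int_Kg(ky)\,k_{ab}\,dk.
\]
These functions are smooth on $N$. By Schur's orthogonality relations, $v_b=c_ay_b$ on the regular set. By continuity $y_{b'}v_b=y_bv_{b'}$ everywhere. As $e>1$, the function $v_b$ vanishes on the hyperplane $y_b=0$. Hence $c_a=v_b/y_b$ extends to a smooth invariant function on $N$.

This description shows that $\hat\kk$ is closed. It is also invariant under its flows, since these act on each orbit by elements of $K$. The formulas for the coefficients preserve smooth dependence on $(t,x)$. Thus $\hat\kk$-valued data and solutions are the same as smooth $K$-invariant families, parametrized by $N$, of data and solutions for $\R\oplus\kk$. Well-posedness follows from proposition \ref{finite}.

Now let $\g\supset\kk$ be well-posed. It is ample, and Lebesgue measure is invariant, so theorem \ref{main} applies to each regular orbit $O\cong K/T$, $T$ being a maximal torus. The flows of $\g$ on $O$ generate a compact connected group $K'\supset K$, and $O$ has a $K'$-invariant K\"ahler structure. Its complex structure is $K$-invariant, so it identifies $O$ with the quotient of $K_\C$ by a Borel subgroup (\cite{Besse}, chapter 8). The identity component of the group of biholomorphisms of this quotient is $K_\C$ (\cite{Demazure}). Since $K$ is a maximal compact subgroup of $K_\C$, we have $K'=K$. So the elements of $\g$ are affine on each regular orbit, and $\g\subset\hat\kk$. \qed

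\begin{remark}
\begin{rm}
In theorem \ref{ball}, corollary \ref{sympl} and theorem \ref{main} (iii), all leaves are compact. We have not decided whether an ample well-posed gauge algebra can exist on a Poisson manifold of non-constant rank which has a non-compact leaf. \bems
\end{rm}
\end{remark}

\section{Non-linear gauge fields of Gevrey class}

Finally, we consider the full algebra $\g=C^\infty(N)$, and we no longer assume unimodularity. For real analytic $(N,\pi)$, a {\it $G^2$-solution} is a smooth solution which is of class $G^2$ in $(x,y)$, locally uniformly in $t$.

\subsection{Existence and uniqueness in the class $G^2$}

We use coordinates $z=(x,y)\in\R^n$ given by an analytic chart of $N$, and we write $b=\dl_yA$. System (\ref{sys}) gives
\begin{equation}\label{loc}
\dl_tU=\sum_{l=1}^n\Sm_l(b)\,\dl_lU,\qquad b(t)=b(0)+\int_0^t\dl_yE\,ds.
\end{equation}
The matrices $\Sm_l$ are symmetric. In the $x$-directions they are the $M_j$. In the $y$-directions they are linear in $b$, with analytic coefficients. Conversely, a solution of (\ref{loc}) gives one of (\ref{sys}) by $A=A(0)+\int_0^tE\,ds$. The second equation loses a derivative. This loss is spread over two integrations in time, which accounts for the index $2$.

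Fix radii $R,R'$ and a speed $V$, and put
\[
\Omega_t=\bar B(x_0,R-t)\times\bar B(y_0,R'-Vt),\qquad 0\leq t\leq1/\kappa.
\]
The parameter $\kappa$ will be so large that both radii keep at least half their initial size. All functions below are smooth on the compact set $\bigcup_t\{t\}\times\Omega_t$. Fix an integer $s_0>n/2+1$ and let
\[
[u]_k(t)=\max_{|\alpha|=k}\|\dl_z^\alpha u(t)\|_{H^{s_0}(\Omega_t)}.
\]
The Sobolev embedding and product inequalities hold on $\Omega_t$ with constants independent of $t$, $V$ and $\kappa$. Consider a linear system
\begin{equation}\label{lin}
\dl_tu=\sum_l\Sm_l\,\dl_lu+h
\end{equation}
with symmetric matrices which equal the $M_j$ in the $x$-directions. Suppose that $\sum\nu_l\Sm_l$ has norm at most $V$ for all unit vectors $\nu$ in the $y$-directions. Then no energy enters through the boundary of $\Omega_t$, and the standard estimate for symmetric hyperbolic systems reads
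\begin{equation}\label{energy}
[u]_0(t)\leq[u]_0(0)+C\int_0^t\bigl([\Sm]_0[u]_0+[h]_0\bigr)ds.
\end{equation}
For $\rho\geq1$ and $j=0,1$, we define
\[
W_k(t)=\rho^k(k!)^2e^{\kappa(k+1)t},\qquad
\tn u_j=\sup_{k,t}\frac{[u]_k(t)}{(k+1)^jW_k(t)},\qquad
\tn{u(0)}=\sup_k\frac{[u]_k(0)}{W_k(0)}.
\]

\begin{lem}\label{gev}
With constants independent of $\kappa$ and $V$, we have:
\begin{itemize}
\item[(i)] $\tn{uv}_1\leq C\tn u_1\tn v_1$.
\item[(ii)] $\tn{\int_0^t\dl_lu\,ds}_1\leq C\kappa^{-1}\tn u_0$.
\item[(iii)] If $u$ solves (\ref{lin}), $\tn\Sm_1\leq\Lambda$ and $\kappa$ is large compared to $\Lambda$, then
\[
\tn u_0\leq2\tn{u(0)}+C\kappa^{-1}\tn h_1.
\]
\end{itemize}
\end{lem}

\pf We use $e^{\kappa t}\leq e$ and the inequalities
\begin{equation}\label{binom}
\sum_{j=0}^k\frac{(j+1)(k-j+1)}{\binom kj}\leq C(k+1),\qquad
\sum_{j=1}^k\frac{(j+1)(k-j+1)^2}{\binom kj}\leq C(k+1).
\end{equation}
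To verify them, note that each term with $3\leq j\leq k-3$ is bounded, because $\binom kj\geq\binom k3$. Each of the at most six other terms is $O(k+1)$.

Assertion (i) follows from the Leibniz rule and the first inequality. For (ii), observe that the $\Omega_t$ decrease and
\[
\int_0^tW_{k+1}\,ds\leq\frac{W_{k+1}(t)}{\kappa(k+2)}\leq\frac{e\rho}\kappa(k+1)W_k(t).
\]
For (iii), let $m_k=\sup_{j\leq k}\sup_t[u]_j/W_j$, which is finite. If $|\alpha|=k$, then $\dl^\alpha u$ solves (\ref{lin}) with a source whose $H^{s_0}$-norm is at most
\[
[h]_k+C\sum_{j=1}^k\binom kj[\Sm]_j[u]_{k-j+1}\leq\bigl(\tn h_1+C\Lambda m_k\bigr)(k+1)W_k.
\]
Here we used the second inequality in (\ref{binom}). Since $\int_0^t(k+1)W_k\,ds\leq W_k(t)/\kappa$, estimate (\ref{energy}) gives
\[
m_k\leq\tn{u(0)}+C\kappa^{-1}\bigl(\tn h_1+\Lambda m_k\bigr).
\]
For large $\kappa$ the last term is absorbed, uniformly in $k$. \qed

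\begin{theo}\label{exist}
Let $(N,\pi)$ be a closed real analytic Poisson manifold. All compactly supported Cauchy data of class $G^2$ have a $G^2$-solution on some interval $[0,T]$. Two $G^2$-solutions on a truncated cone $|x-x_0|<R-t$, $0\leq t\leq T$, coincide if they have the same data. In particular, $G^2$-solutions are causal.
\end{theo}

\pf We first solve (\ref{loc}) on the sets $\Omega_t$. Choose $\rho$ such that $U(0)$, $b(0)$ and the coefficients of $\pi$ have finite initial norms. Let $\mathcal B$ be the set of smooth $b$ with $\tn{b-b(0)}_1\leq1$, where $b(0)$ is the given initial value. By lemma \ref{gev} (i), $\tn{\Sm(b)}_1\leq\Lambda$ on $\mathcal B$, with $\Lambda$ independent of $\kappa$ and $V$. This bounds $\Sm(b)$ pointwise, and we fix $V$ accordingly.

For $b\in\mathcal B$, the first equation in (\ref{loc}) is a linear symmetric hyperbolic system. It has a unique smooth solution $U[b]=(E[b],F[b])$ with the given initial value. Put
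\[
\Phi(b)=b(0)+\int_0^t\dl_yE[b]\,ds.
\]
For large $\kappa$, (iii) gives $\tn{U[b]}_0\leq2\tn{U(0)}$, and then (ii) gives $\Phi(b)\in\mathcal B$.

Differences are estimated in the norms $\tn\cdot'_j$ obtained by replacing $\rho$ with $2\rho$. Clearly $\tn{\dl_lu}'_1\leq C\tn u_0$. For $b,\tilde b\in\mathcal B$, the difference $U[b]-U[\tilde b]$ solves (\ref{lin}) with coefficients $\Sm(b)$, zero initial value and the source $\sum_l(\Sm_l(b)-\Sm_l(\tilde b))\dl_lU[\tilde b]$. Lemma \ref{gev} yields
\begin{equation}\label{contr}
\tn{U[b]-U[\tilde b]}'_0\leq C\kappa^{-1}\tn{b-\tilde b}'_1,\qquad
\tn{\Phi(b)-\Phi(\tilde b)}'_1\leq C\kappa^{-2}\tn{b-\tilde b}'_1.
\end{equation}
For large $\kappa$, the iterates of $\Phi$ and the corresponding $U$ therefore converge in these norms. The limit solves (\ref{loc}) and is of class $G^2$ in $z$. The equations show that it is smooth in $t$.

Given two $G^2$-solutions with the same data on $\Omega_0$, we can choose $\rho$, $\Lambda$ and $V$ to suit both. Then (\ref{contr}) shows that they agree on the $\Omega_t$ for a short time. Cover $N$ by finitely many charts. Two solutions on a closed cone whose Cauchy data agree at one time then agree for slightly later times. By continuity they agree on the whole cone, and open cones are exhausted by closed ones.

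In the same way, the local solutions for finitely many charts agree on overlaps for a short time, after the charts have been slightly shrunk. They define a solution over a cone with base $\bar B_R$. If the data are supported in $B_{R-3}$ and $T\leq1$, uniqueness shows that this solution vanishes for $R-2<|x|<R-1$, so it extends by zero. Finally, a static solution which agrees with the data on a ball is of class $G^2$ over that ball. Hence causality follows from uniqueness. \qed

\begin{remark}
\begin{rm}
The construction on the sets $\Omega_t$ is local in $N$. It produces non-linear Yang-Mills fields near any point of any analytic Poisson manifold, including zeros at which the Poisson structure is not linearizable. \bems
\end{rm}
\end{remark}

\subsection{Non-existence beyond the class $G^2$}

\begin{theo}\label{sharp}
Let $(N,\pi)$ be a compact Poisson manifold with $\pi\neq0$. Then $C^\infty(N)$ is not well-posed. If $(N,\pi)$ is real analytic, there are compactly supported Cauchy data $(a,0)$, of class $G^s$ for every $s>2$, which have no causal smooth solution on any interval $[0,T]$. They can be chosen arbitrarily small in any given norm $|\cdot|_m$ of case (b).
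\end{theo}

\pf Suppose that $N$ is analytic. At an interior point where $\pi$ has maximal rank, choose analytic Darboux coordinates centered at that point, with $y_1,y_2$ a conjugate pair. Let $f$ be of class $G^2$, supported in a compact subset $Y$ of the chart, and equal to $\frac12(y_1^2+y_2^2)$ on a ball about the origin. Its flow preserves any smooth density which equals the Lebesgue density near $Y$. If $\varphi$ is the polar angle in the $(y_1,y_2)$-plane, then $\ad_f=\pm\dl_\varphi$ on the ball. Choose $\gamma\neq0$ of class $G^2$, independent of $\varphi$ and supported in the ball away from $y_1=y_2=0$. Put $g_k=\gamma\cos k\varphi$.

Suppose that all data in some neighborhood of $0$ in $\FF$ have causal solutions. Take $\eps,r,\eta,M,m$ from lemma \ref{cond} in case (b). The functions $\gamma e^{\pm ik\varphi}$ are eigenfunctions of the operator $S$ belonging to $\eps f$, with eigenvalues $\eps k$ and $-\eps k$ in some order. For $\la=\eps k$, we thus have
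\[
\|P_\la g_k\|=\tfrac12\|\gamma\|,\qquad \|\gamma\|_0\leq\|g_k\|_2\leq Ck^2.
\]
Cauchy's inequalities for $e^{ik\varphi}$ and the Leibniz rule give
\[
|\dl^\alpha(\beta g_k)|\leq C^{|\alpha|+1}\bigl(k^{|\alpha|}+(|\alpha|!)^2\bigr).
\]
Consequently $|\beta g_k|_m\leq C\exp(Ck^{1/s})$ with $s=2+1/m$. Put $g=g_k/\|g_k\|_2$. Since $1/s<1/2$, we have $|e^{-c\sqrt\la}\beta g|_m\leq\eta$ for large $k$. Proposition \ref{key} now gives
\[
\|\gamma\|\leq Ck^2e^{-c\sqrt{\eps k}/10}
\]
for all large $k$, which is absurd.

If $N$ is only smooth, the same argument applies with smooth Darboux coordinates and case (a) of lemma \ref{cond}, because $\|\beta g_k\|_m\leq Ck^m$. \qed

\begin{cor}
For the $SU(\infty)$ Yang-Mills equations, where $N$ is the sphere or the torus with its standard area form, all compactly supported data of class $G^s$, $s>1$, have causal local solutions if and only if $s\leq2$.
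\end{cor}

\end{document}
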